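\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\Aut{\mathrm{Aut}}
\def\dep{\mathrm{dep}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\Om{\Omega}
\def\Ob{\overline{\Omega}}

\begin{document}

\title{Two sentences that recognize the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\def\thefootnote{}\footnotetext{AMS Classification: 20B07, 06F15, 03C60.}}

\begin{abstract}
Glass and Wilson showed that a totally ordered set is isomorphic to $\RR$ if
its automorphism group is transitive and is elementarily equivalent, as a
group, to $\Aut(\RR,\leq)$. We give a short, self-contained proof. Their
analysis of double centralizers is replaced by one observation: an element
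supported in a block commutes with every element supported in another block.
\end{abstract}

\section{Introduction}

The following theorem goes back to work of Gurevich and Holland \cite{GH} in
1981. We write $\Aut(\Om)$ for the automorphism group of a totally ordered set
$\Om$, and call this group \emph{o-$2$ transitive} if it is transitive on the
pairs $(\alpha,\beta)$ with $\alpha<\beta$. The symbol $\equiv$ denotes
elementary equivalence in the language of groups.

\begin{thm}\label{GH}
Let $\Aut(\Om)$ be o-$2$ transitive.
\begin{enumerate}
\item[\rm(a)] If $\Aut(\Om)\equiv\Aut(\RR)$, then $\Om\cong\RR$.
\item[\rm(b)] If $\Aut(\Om)\equiv\Aut(\QQ)$, then $\Om\cong\QQ$ or
$\Om\cong\RR\setminus\QQ$.
\end{enumerate}
\end{thm}

The original sentences involve the lattice operations of $\Aut(\Om)$; for the
form above see \cite[Theorems 2B* and 2C*]{G81}. The paper \cite{GH} is already
concerned with transitive automorphism groups in general, and it is noted in
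\cite{GGHS} that their o-primitivity is a first-order property. The problem is
to treat transitive groups without the lattice operations. It was solved by
Glass and Wilson \cite{GW}, whose main theorem we prove again here.

\begin{theorem}\label{A}
If $\Aut(\Om)$ is transitive and $\Aut(\Om)\equiv\Aut(\RR)$, then
$\Om\cong\RR$ as ordered sets.
\end{theorem}

As they point out, transitivity cannot be omitted: replacing each real number
by two adjacent points leaves the group unchanged. They also obtain a companion
result for the rationals.

\begin{theorem}\label{B}
If $\Aut(\Om)$ is transitive and $\Aut(\Om)\equiv\Aut(\QQ)$, then
$\Om\cong\QQ$ or $\Om\cong\RR\setminus\QQ$ as ordered sets.
\end{theorem}

The proof in \cite{GW} quotes Theorem \ref{GH} and the classification of
o-primitive groups. Its own work, in Sections 3--6, is to express o-primitivity
in the language of groups, by identifying the rigid stabilizers of blocks with
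double centralizers of sets of commutators (see also \cite{GW2}). We show that
there is no need to define the blocks. They are ruled out by the sentence
\[
\sigma:\qquad
(\forall f,g,h\neq1)\,(\exists x)\,
\bigl([f^x,g]\neq1\ \ \&\ \ [f^x,h]\neq1\bigr).
\]
The verification takes two paragraphs, in Section 3. For a reader who accepts
the results quoted in \cite{GW}, this completes the proof of both theorems.

Sections 4 and 5 prove the quoted results needed for Theorem \ref{A}, so that
this theorem rests only on two classical facts: Archimedean totally ordered
groups are abelian (H\"older), and a Dedekind complete dense order without
endpoints that has a countable dense subset is isomorphic to $\RR$ (Cantor).
The result of Section 4 is Holland's. Section 5 proves Theorem \ref{GH}(a) by
means of a second sentence $\tau$. The strategy there, of detecting
separability and completeness in the group, is that of Gurevich and Holland,
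but we arrange it so that neither the points of $\Om$ nor the lattice
operations have to be interpreted. For Theorem \ref{B} we quote Theorem
\ref{GH}(b), as in \cite{GW}.

\section{Preliminaries and a reduction}

From now on $\Om$ has at least two points and $G=\Aut(\Om)$. Maps act on the
right, $f^x=x^{-1}fx$ and $[f,g]=f^{-1}f^g$. We order $G$ pointwise. The
pointwise maximum $f\vee g$ and minimum $f\wedge g$ of two elements lie in $G$,
and conjugation respects the order and these operations.

The \emph{support} of $g$ is the set of points that it moves; elements with
disjoint supports commute. If $\alpha g\neq\alpha$, the convex hull of
$\{\alpha g^n\mid n\in\Z\}$ is a \emph{supporting interval} of $g$. It is
$g$-invariant, and $g$ moves all its points in the same direction. A
\emph{shift} is an element $g>1$ having $\Om$ as a supporting interval.

Automorphisms of pairwise disjoint convex subsets of $\Om$ can be combined, and
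extended by the identity, to give an element of $G$. In particular, if $\Delta$
is convex and $\Delta g=\Delta$, then $G$ contains the element $\dep(g,\Delta)$
that acts as $g$ on $\Delta$ and fixes all other points.

A \emph{convex congruence} is a $G$-invariant equivalence relation on $\Om$
with convex classes. If the only ones are equality and the universal relation,
then $G$ is \emph{o-primitive}.

\begin{prop}\label{key}
{\rm(a)} The groups $\Aut(\RR)$ and $\Aut(\QQ)$ satisfy $\sigma$.

{\rm(b)} If $G$ is transitive and satisfies $\sigma$, then $G$ is o-primitive.
\end{prop}

The next statement is due to Holland \cite{H65}; see \cite{Mc} for the general
classification.

\begin{prop}\label{holland}
If $G$ is transitive, o-primitive and non-abelian, then $G$ is o-$2$
transitive.
\end{prop}

Theorems \ref{A} and \ref{B} follow at once. Under the hypotheses of either,
$G$ is non-abelian and satisfies $\sigma$, by Proposition \ref{key}(a). So it
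is o-primitive by Proposition \ref{key}(b) and o-$2$ transitive by Proposition
\ref{holland}, and Theorem \ref{GH} applies.

\section{Conjugates: excluding blocks}

\begin{proof}[Proof of Proposition \ref{key}]
(a) In $\RR$ and in $\QQ$, any finite increasing sequence can be mapped to any
other of the same length by a piecewise linear automorphism. Let $f,g,h\neq1$.
We may replace any of them by its inverse, and so assume that there are points
with $\alpha<\alpha g$, $\beta<\beta h$ and $\gamma<\gamma f$. Write
\[
\{\alpha,\alpha g,\beta,\beta h\}=\{\lambda_1<\dots<\lambda_n\}.
\]
Choose points $\lambda_1'<\dots<\lambda_n'$ above $\lambda_n$, one after
another, in such a way that
\[
(\alpha g)'\neq\alpha'g\qquad\hbox{and}\qquad(\beta h)'\neq\beta'h .
\]
This is possible because each step has at most two values to avoid. Now take
$\gamma_1<\dots<\gamma_n$ in $(\gamma,\gamma f)$, and an automorphism $x$
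mapping
\[
\gamma_1<\dots<\gamma_n<\gamma_1f<\dots<\gamma_nf
\quad\hbox{to}\quad
\lambda_1<\dots<\lambda_n<\lambda_1'<\dots<\lambda_n' .
\]
Then $\lambda_if^x=\lambda_i'$ for all $i$. Hence
$\alpha gf^x\neq\alpha f^xg$ and $\beta hf^x\neq\beta f^xh$.

(b) Suppose that some convex congruence has a class $\Delta\neq\Om$ containing
distinct points $\alpha,\beta$. By transitivity there are $u,y\in G$ with
$\alpha u=\beta$ and $\Delta y\neq\Delta$. Then $\Delta u=\Delta$, and
$f=\dep(u,\Delta)$ is a non-trivial element supported in $\Delta$. For any
$x\in G$, the conjugate $f^x$ is supported in the class $\Delta x$, which is
disjoint from at least one of $\Delta$ and $\Delta y$. So $f^x$ commutes with
$f$ or with $f^y$, and $\sigma$ fails.
\end{proof}

\section{Stabilizers: the o-primitive case}

\begin{proof}[Proof of Proposition \ref{holland}]
Call a non-empty proper initial segment of $\Om$ a \emph{cut}. If $M$ is a cut,
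then the relation of belonging to exactly the same translates $Mx$ $(x\in G)$
is a convex congruence. It is not universal, so it is equality. Thus
\begin{equation}\tag{$*$}
\hbox{whenever $\alpha<\beta$, some translate of $M$ contains $\alpha$ but not
$\beta$.}
\end{equation}

If every non-trivial element of $G$ were a shift or the inverse of one, then
$G$ would be an Archimedean totally ordered group, and hence abelian. So some
$u\in G$ has a supporting interval $I\neq\Om$, and we may replace $u$ by
$\dep(u,I)$. Reversing the order if necessary, we may assume that the points
below $I$ form a cut $L$.

Let $\alpha<\beta$, let $G_\alpha$ be the stabilizer of $\alpha$, and put
\[
K=\{\xi\in\Om\mid \xi\leq\beta g\hbox{ for some }g\in G_\alpha\}.
\]
Suppose that $K\neq\Om$, so that $K$ is a $G_\alpha$-invariant cut. Applying
$(*)$ to $L$ gives $x\in G$ with $\alpha\in Lx\subsetneq K$. Applying $(*)$ to
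$K$ and two points of $I$ gives $y\in G$ with
$Ly\subsetneq K\subsetneq(L\cup I)y$. Let $z=x\vee y$. For any initial segment
$M$, the set $Mz$ is the larger of $Mx$ and $My$, and therefore
\[
\alpha\in Lz\subsetneq K\subsetneq(L\cup I)z .
\]
So $u^z$ fixes $\alpha$, while its supporting interval $Iz$ meets both $K$ and
its complement. Some power of $u^z$ then moves a point of $K$ out of $K$, a
contradiction. Hence $K=\Om$.

Given $\gamma>\beta$, we can now choose $g\in G_\alpha$ with
$\gamma\leq\beta g$, and $h\in G$ with $\beta h=\gamma$. The element
$g\wedge(h\vee1)$ fixes $\alpha$ and maps $\beta$ to $\gamma$. Thus $G_\alpha$
is transitive on the points above $\alpha$, and $G$ is o-$2$ transitive.
\end{proof}

\section{Centralizers: the o-$2$ transitive case}

In this section $\Om$ is infinite and $G$ is o-$2$ transitive, so that $\Om$ is
dense and has no endpoints. The action of $G$ extends uniquely to the Dedekind
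completion $\Ob$ (taken without endpoints). An element $g$ is a shift if and
only if $\xi g>\xi$ for all $\xi\in\Ob$. We need two standard constructions
(cf.\ \cite{H63}).

\begin{lemma}\label{glue}
{\rm(a)} The convex hull of a strictly increasing sequence
$(\alpha_n)_{n\in\Z}$ in $\Om$ is the only supporting interval of some $g>1$.
In particular, every non-empty open interval contains the support of some
$g>1$.

{\rm(b)} Any two shifts are conjugate in $G$.
\end{lemma}

\begin{proof}
(a) Piece together isomorphisms
$[\alpha_n,\alpha_{n+1})\to[\alpha_{n+1},\alpha_{n+2})$, which exist by o-$2$
transitivity.

(b) Let $f,g$ be shifts and $\alpha\in\Om$. Choose $y\in G$ mapping
$[\alpha,\alpha f)$ onto $[\alpha,\alpha g)$, and let $x$ act as $f^{-n}yg^n$
on $[\alpha f^n,\alpha f^{n+1})$ for each $n\in\Z$. Then $x\in G$ and $fx=xg$.
\end{proof}

Let $\tau$ be the sentence of the language of groups saying that there are
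commuting elements $a\neq1$ and $b$ with the following properties, where $A$ is
the centralizer of $\{a,b\}$ and $D$ is the conjugacy class of $a$:
\begin{enumerate}
\item[(i)] every non-trivial element of $A$ lies in $D\cup D^{-1}$;
\item[(ii)] any two members of the set
\[
E=\{c\notin D\mid cc^t\in D\hbox{ for all }t\in A\setminus\{1\}\}
\]
are conjugate.
\end{enumerate}
Theorem \ref{GH}(a) is immediate from the next two lemmas.

\begin{lemma}
$\Aut(\RR)$ satisfies $\tau$.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the translations by $1$ and $\sqrt2$. For $t\in A$ the
continuous function $\xi\mapsto\xi t-\xi$ has periods $1$ and $\sqrt2$, and so
is constant. Thus $A$ is the group of translations. By Lemma \ref{glue}(b), $D$
is the set of shifts, and (i) follows.

Let $c\in E$. Then $\xi cc^t>\xi$ for all $\xi\in\RR$ and all non-trivial
translations $t$. Letting $t$ tend to the identity gives $c^2\geq1$, and so
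$c\geq1$. Since $c\notin D$, it has a fixed point $\xi$. If it also fixed
$\xi t$, with $t\in A\setminus\{1\}$, then so would $cc^t$; hence $\xi$ is its
only fixed point. After conjugation by a translation, $c$ fixes $0$ and acts as
a shift on each of $(-\infty,0)$ and $(0,\infty)$. These half-lines are
isomorphic to $\RR$, and applying Lemma \ref{glue}(b) to each of them gives
(ii).
\end{proof}

\begin{lemma}
If $G$ satisfies $\tau$, then $\Om\cong\RR$.
\end{lemma}

\begin{proof}
\emph{Step 1: after reversing the order if necessary, $D$ is the set of
shifts.} The element $a\vee1$ lies in $A$, so by (i) it is trivial or conjugate
to $a^{\pm1}$. In either case $a$ is comparable with $1$. By (i) again, so is
every element of $A$. Reversing the order of $\Om$ and inverting $b$ if
necessary, we may assume that $a>1$ and $b\geq1$.

Let $I$ be a supporting interval of $m=ab$. As $a$ and $b$ lie between $1$ and
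$m$, they map $I$ onto itself, and so $m_0=\dep(m,I)$ lies in $A$. Suppose that
$I\neq\Om$. Then $A$ has an element $w>1$ supported outside $I$. Indeed, if
$m\neq m_0$ we take $w=mm_0^{-1}$; if $m=m_0$, then $a$ and $b$ are supported
in $I$, and Lemma \ref{glue}(a) provides $w$. But now $m_0w^{-1}\in A$ is not
comparable with $1$. This contradiction shows that $m$ is a shift. Since $m>1$,
(i) gives $m\in D$, and the claim follows from Lemma \ref{glue}(b).

In particular, by (i), no non-trivial element of $A$ fixes a point of $\Ob$.

\smallskip
\emph{Step 2: $\Ob\cong\RR$.} Let $\alpha\in\Om$ and
$B=\langle a,b\rangle\subseteq A$. By Cantor's theorem it suffices to show that
the countable set $\alpha B$ is dense in $\Ob$. If it is not, let $J$ be a
maximal non-empty open interval of $\Ob$ that misses $\alpha B$. It is bounded,
because $a$ is a shift. For $1\neq t\in B$ the interval $Jt$ is also maximal,
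and it differs from $J$ since $t$ moves the endpoints of $J$. Hence the
intervals $Jt$ $(t\in B)$ are pairwise disjoint. Take $w\neq1$ supported in
$J$. The automorphism that acts as $w^t$ on each $Jt$, and trivially elsewhere,
commutes with $B$. It is therefore a non-trivial element of $A$ that fixes
$\alpha$, contrary to Step 1.

\smallskip
\emph{Step 3: $\Om=\Ob$.} Let $\xi\in\Ob$. By Step 2, each of $(-\infty,\xi)$
and $(\xi,\infty)$ is the convex hull in $\Ob$ of a strictly increasing
$\Z$-sequence from $\Om$. So Lemma \ref{glue}(a) yields an element $c_\xi>1$ of
$G$ whose only fixed point in $\Ob$ is $\xi$. For $t\in A\setminus\{1\}$, the
only fixed point of $c_\xi^t>1$ is $\xi t\neq\xi$, and so $c_\xi c_\xi^t$ is a
shift. As $c_\xi$ itself is not a shift, we have $c_\xi\in E$. By (ii), all the
elements $c_\xi$ are conjugate in $G$. An element conjugating $c_\xi$ to
$c_\eta$ maps $\xi$ to $\eta$, so $G$ is transitive on $\Ob$. Since $\Om$ is
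$G$-invariant, $\Om=\Ob\cong\RR$.
\end{proof}

Theorem \ref{A} is now fully proved, and the only part of the theory of
$\Aut(\RR)$ that has been used is the conjunction of $\sigma$ and $\tau$.

\begin{thebibliography}{9}

\bibitem{G81} A. M. W. Glass, \emph{Ordered Permutation Groups}, London Math.
Soc. Lecture Note Series 55, Cambridge University Press, 1981.

\bibitem{GGHS} A. M. W. Glass, Y. Gurevich, W. C. Holland and S. Shelah, Rigid
homogeneous chains, \emph{Math. Proc. Cambridge Philos. Soc.} 89 (1981), 7--17.

\bibitem{GW2} A. M. W. Glass and J. S. Wilson, The first-order theory of
$\ell$-permutation groups, arXiv:1606.00312.

\bibitem{GW} A. M. W. Glass and J. S. Wilson, Recognizing the real line,
arXiv:1701.07235.

\bibitem{GH} Y. Gurevich and W. C. Holland, Recognizing the real line,
\emph{Trans. Amer. Math. Soc.} 265 (1981), 527--534.

\bibitem{H63} W. C. Holland, The lattice-ordered group of automorphisms of an
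ordered set, \emph{Michigan Math. J.} 10 (1963), 399--408.

\bibitem{H65} W. C. Holland, Transitive lattice-ordered permutation groups,
\emph{Math. Z.} 87 (1965), 420--433.

\bibitem{Mc} S. H. McCleary, O-primitive ordered permutation groups,
\emph{Pacific J. Math.} 40 (1972), 349--372.

\end{thebibliography}

\end{document}
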